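\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On quantiles and uniform canonical bases in $L_p$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{uniform canonical base, $L_p$ Banach lattice, conditional quantile, ultraproduct}
\subjclass[2020]{03C45, 03C66, 46B42}

\begin{abstract}
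  We give a short proof of Ben Yaacov's theorem that partial conditional expectations provide uniform canonical bases in atomless $L_p$ lattices.
  It rests on the fact that conditional quantiles are the minimisers of a quantifier-free formula, and it treats all $p \in [1,\infty)$ at once.
\end{abstract}

\maketitle

\section*{Introduction}

A type over a model of a stable theory is definable over its canonical base, by formulae which may vary with the type.
When canonical bases can be enumerated so that a single family of formulae serves for all types, they are called \emph{uniform}.
The main theorem of Ben Yaacov \cite[Theorems~3.14 and~3.16, Corollary~3.19]{BY} exhibits uniform canonical bases for atomless $L_p$ lattices.
Apart from some real numbers, they consist of the \emph{partial conditional expectations} $\bE_{[s,t]}[f|E]$, which are integrals of conditional quantiles of $f$ over $E$.
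The quantiles themselves had been shown to form canonical bases by Ben Yaacov, Berenstein and Henson \cite{BBH}, a result recently extended to Nakano lattices by Poitevin \cite{Poitevin}, but they are not uniform.

The only proof of the theorem known to us is the original one.
It first shows, by means of the Krivine calculus and of duality, that the full conditional expectation is definable from the canonical base, and then reaches the partial ones through a lattice-valued Legendre transform.
Since the first step fails for $p = 1$, that case requires a further argument, which interprets $L_q$ in $L_1$ and lets $q$ tend to $1$.

Our proof needs none of these steps.
The $t$-quantiles of $f$ over $E$ are exactly those $g \in E$ which minimise
\begin{gather*}
  J(f \vee g) - tJ(g), \qquad \text{where } J(x) = \|x^+\|^p - \|x^-\|^p,
\end{gather*}
so an ultraproduct of quantiles is a quantile.
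The minimiser need not be unique, but it increases with $t$, so the ambiguity disappears upon integration in $t$.
Thus partial conditional expectations commute with ultraproducts, and uniformity follows by compactness.

The compactness argument is given in Section~\ref{sec:UniformCB}, quantiles are treated in Section~\ref{sec:Quantiles}, and the theorem is deduced in Section~\ref{sec:Lp}.
No result of \cite{BY} is used.
Regarding $L_p$ lattices we assume only quantifier elimination and the representation theorem (Fact~\ref{fct:Lp}), and in particular we do not assume stability.

\medskip

Background on continuous logic and metric ultraproducts can be found in \cite{BBHU}.

\section{Uniform canonical bases and ultraproducts}
\label{sec:UniformCB}

Let $T$ be a complete continuous theory in a countable language.
Let $\bar x$ be an $n$-tuple of variables, and $Z$ a tuple of at most continuum many variables, each in the home sort or in the constant sort $[0,1]$.
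By a \emph{formula} we mean any definable predicate without parameters, that is, any continuous real function on the relevant space of types.
We consider maps $c$ which assign to each $q \in \tS_n(M)$, $M \vDash T$, a $Z$-tuple $c(q)$ of $M$.
The following notions come from \cite[Section~1]{BY}.

\begin{dfn}
  The map $c$ is a \emph{uniform canonical base map} if one can assign to each formula $\varphi(\bar x,\bar y)$ a formula $d\varphi(\bar y,Z)$ so that, for all $M$ and $q \in \tS_n(M)$, the tuple $c(q)$ is the unique $A$ in $M$ satisfying
  \begin{gather}
    \label{eq:Defines}
    \varphi(\bar x,\bar b)^q = d\varphi(\bar b,A) \qquad \text{for all } \varphi \text{ and all } \bar b \in M.
  \end{gather}
  A map which assigns a canonical base to each type is \emph{weakly uniform} if it is a definable function of a uniform one.
\end{dfn}

If $c$ is uniform then, by uniqueness, an automorphism of a monster model fixes the definitions of $q$ exactly when it fixes $c(q)$, so $c(q)$ is indeed a canonical base.
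Since real numbers are fixed by all automorphisms, deleting the real coordinates of $c$ leaves a weakly uniform canonical base map.

The next lemma is a variant of the standard argument for Beth's definability theorem.
For $\bar a_i \in N_i \succeq M_i$, the ultraproduct of the types $q_i = \tp(\bar a_i/M_i)$ is $\prod_\cU q_i = \tp\bigl( [\bar a_i] / \prod_\cU M_i \bigr)$, computed in $\prod_\cU N_i$.

\begin{lem}
  \label{lem:Criterion}
  Assume that $c$ is respected by isomorphisms, and that:
  \begin{enumerate}
  \item It is injective on each $\tS_n(M)$.
  \item It commutes with ultraproducts: $c(\prod_\cU q_i) = [c(q_i)]$, coordinate-wise.
  \item If $M \preceq M'$, then every $q \in \tS_n(M)$ has an extension $q' \in \tS_n(M')$ with $c(q') = c(q)$.
  \end{enumerate}
  Then $c$ is a uniform canonical base map.
\end{lem}
\begin{proof}
  Fix $\varphi(\bar x,\bar y)$, and let $\Gamma \subseteq \tS_{\bar y Z}(T) \times \bR$ consist of all pairs
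  \begin{gather*}
    \bigl( \tp(\bar b,c(q)),\ \varphi(\bar x,\bar b)^q \bigr), \qquad M \vDash T, \quad q \in \tS_n(M), \quad \bar b \in M.
  \end{gather*}
  By (ii) and {\L}o\'s's Theorem $\Gamma$ is closed, and therefore compact.
  It is also the graph of a function.
  Indeed, if $\bar b,c(q)$ and $\bar b',c(q')$ have the same type, amalgamate the two models so that these tuples coincide.
  By (iii) and (i), $q$ and $q'$ have a common extension to the amalgam, whence $\varphi(\bar x,\bar b)^q = \varphi(\bar x,\bar b')^{q'}$.
  A function with compact graph is continuous and has closed domain, so by Tietze's Theorem ours extends to a formula $d\varphi(\bar y,Z)$.
  Thus $A = c(q)$ satisfies \eqref{eq:Defines}.

  For uniqueness, let $X \subseteq \tS_Z(T)$ be the set of types of values of $c$.
  It is closed, being a projection of $\Gamma$, and so is the common zero set of some $[0,1]$-valued formulae $\chi_\lambda(Z)$, $0 < \lambda \leq 1$.
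  For the constant formula $\varphi = \lambda$ we may choose $d\varphi = \lambda(1-\chi_\lambda)$, and then \eqref{eq:Defines} forces $\tp(A) \in X$.
  By amalgamation and (iii), $A = c(q')$ for a type $q'$ over some $M' \succeq M$.
  The identities $d\varphi(\bar y,A) = d\varphi(\bar y,c(q))$ hold in $M$, hence in $M'$.
  Therefore $q'$ is the extension of $q$ given by (iii), and $A = c(q)$.
\end{proof}

\section{Quantiles in atomless $L_p$ lattices}
\label{sec:Quantiles}

Fix $p \in [1,\infty)$, and let $ALpL$ be the (complete) theory of atomless $L_p$ lattices.
We view a model as an entire Banach lattice.
The home sort is its unit ball, with which every other ball about $0$ is identified by rescaling.

\begin{fct}[{see \cite[Fact~3.6 and Remark~2.4]{BBH}}]
  \label{fct:Lp}
  Let $E \preceq F$ be models of $ALpL$.
  \begin{enumerate}
  \item For $\bar f \in F^n$, the type $\tp(\bar f/E)$ is determined by the norms $\|\tau(\bar f,\bar g)\|$, where $\tau$ is a vector lattice term and $\bar g \in E$.
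  \item One can present $F$ as $L_p(\Omega',\Sigma',\mu)$ and $E$ as $L_p(\Omega,\Sigma,\mu)$, where $\Omega \subseteq \Omega'$, $\Sigma \subseteq \Sigma'$, members of $E$ are extended by zero off $\Omega$, and both measure spaces are direct sums of pieces of finite measure, those of $\Omega$ being among those of $\Omega'$.
  \end{enumerate}
\end{fct}

Fix such a presentation.
For $\bar f \in F^n$, let $(\nu_\omega)_{\omega \in \Omega}$ be a regular conditional distribution of $\bar f$ given $\Sigma$.
It is constructed on each piece separately, and taken to be the point mass at $0$ on the pieces where $\bar f$ vanishes, which are all but countably many.
Thus the $\nu_\omega$ are probability measures on $\bR^n$, $\Sigma$-measurable in $\omega$, and
\begin{gather}
  \label{eq:Disintegration}
  \int_\Omega \theta(\bar f,\bar g) \, d\mu = \int_\Omega \int_{\bR^n} \theta\bigl( \bar x,\bar g(\omega) \bigr) \, d\nu_\omega(\bar x) \, d\mu(\omega)
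\end{gather}
for all $\bar g \in E$ and all Borel $\theta$ with $|\theta(\bar z)|$ bounded by a multiple of $\sum |z_j|^p$ (see \cite[Theorems~6.3 and~6.4]{Kallenberg}).

For a single $f \in F$, let
\begin{gather*}
  f_r(\omega) = \min \bigl\{ x \colon \nu_\omega\bigl( (-\infty,x] \bigr) \geq r \bigr\}, \qquad 0 < r < 1,
\end{gather*}
be the usual quantile function of $\nu_\omega$.
It is jointly measurable, and as a function of $r$ it is increasing, left-continuous, and has law $\nu_\omega$ under the Lebesgue measure.
In particular $\int_0^1 \|f_r\|^p \, dr \leq \|f\|^p$, by \eqref{eq:Disintegration}.
The \emph{partial conditional expectations} of $f$ are the point-wise integrals
\begin{gather*}
  \bE_{[s,t]}[f|E] = \int_s^t f_r \, dr, \qquad \bE_t[f|E] = \bE_{[0,t]}[f|E], \qquad 0 \leq s < t \leq 1.
\end{gather*}
(We check in Remark~\ref{rmk:Legendre} that they agree with those of \cite{BY}.)
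All these functions belong to $E$, with
\begin{gather}
  \label{eq:Bounds}
  \|f_t\|^p \leq \frac{\|f\|^p}{\min(t,1-t)},
  \qquad
  \bigl\| \bE_{[s,t]}[f|E] \bigr\| \leq (t-s)^{1-1/p} \|f\|.
\end{gather}
The first bound holds because, at each $\omega$, we have $|f_t(\omega)| \leq |f_r(\omega)|$ either for all $r < t$ or for all $r > t$.
The second is H\"older's inequality.

\begin{dfn}
  For $0 < t < 1$ let
  \begin{gather*}
    J(x) = \|x^+\|^p - \|x^-\|^p, \qquad \ell_t(x,y) = J(x \vee y) - tJ(y).
  \end{gather*}
  A \emph{$t$-quantile} of $f$ over $E$ is an element of $E$ at which $\ell_t(f,\cdot)\colon E \to \bR$ is minimal.
\end{dfn}

The idea is borrowed from statistics.
For $p = 1$, up to a term which does not involve $y$, $\ell_t$ is the loss $t\|(x-y)^+\| + (1-t)\|(x-y)^-\|$ used by Koenker and Bassett \cite{KoenkerBassett}; see de Castro, Costa, Galvao and Zubelli \cite{CCGZ} for quantiles over a $\sigma$-algebra as minimisers.
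It is also known that an increasing function may be applied to both arguments of the loss (see Gneiting \cite{Gneiting}).
We have chosen $\sgn(x)|x|^p$, which makes the loss expressible in terms of the norm.

\begin{lem}
  \label{lem:Quantile}
  An element $g \in E$ is a $t$-quantile of $f$ if and only if $f_r \leq g$ for all $r < t$ and $g \leq f_r$ for all $r > t$.
  In particular, $f_t$ is the least $t$-quantile.
\end{lem}
\begin{proof}
  We have $J(x) = \int \sgn(x)|x|^p \, d\mu$, so $J$ is strictly increasing.
  Off $\Omega$, the function $f \vee g = f^+$ does not depend on $g$.
  By \eqref{eq:Disintegration} there are therefore finite constants $C$, $C'$, independent of $g$, such that
  \begin{align*}
    \ell_t(f,g)
    & = C + \int_0^1 J(f_r \vee g) \, dr - tJ(g)
    \\
    & = C' + \int_0^t \bigl( J(f_r \vee g) - J(g) \bigr) \, dr + \int_t^1 \bigl( J(f_r \vee g) - J(f_r) \bigr) \, dr.
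  \end{align*}
  Both integrands are non-negative.
  The first vanishes exactly when $f_r \leq g$, and the second exactly when $g \leq f_r$.
  For $g = f_t$ both vanish throughout, so $g$ is a minimiser if and only if both vanish for almost all $r$, or equivalently, by monotonicity, for all $r \neq t$.
  The last assertion follows by left-continuity.
\end{proof}

\begin{lem}
  \label{lem:Riemann}
  For each $0 < r < 1$, let $g_r$ be any $r$-quantile of $f$ over $E$.
  Let $0 < s < t < 1$, $N \geq 1$ and $\delta = (t-s)/N$.
  Then
  \begin{gather*}
    \Bigl\| \bE_{[s,t]}[f|E] - \delta \sum_{j=0}^{N-1} g_{s+j\delta} \Bigr\| \leq \delta \|g_t - g_s\|.
  \end{gather*}
\end{lem}
\begin{proof}
  For $s + j\delta < r < s + (j+1)\delta$, Lemma~\ref{lem:Quantile} gives
  \begin{gather*}
    0 \leq f_r - g_{s+j\delta} \leq g_{s+(j+1)\delta} - g_{s+j\delta}.
  \end{gather*}
  Integrate over $r$ and sum over $j$: the right hand side telescopes to $\delta(g_t - g_s)$.
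\end{proof}

By Lemma~\ref{lem:Quantile}, $f_t$ depends only on $\tp(f/E)$, and not on the presentation, and is respected by isomorphisms.
By Lemma~\ref{lem:Riemann} the same is true of $\bE_{[s,t]}[f|E]$ (pass to the limit if $s = 0$ or $t = 1$).
Let us call an interval $[s,t] \subseteq [0,1]$, with $s < t$, \emph{admissible} if $p > 1$ or $[s,t] \subseteq (0,1)$.

\begin{lem}
  \label{lem:Ultraproduct}
  The following hold for models of $ALpL$, for all admissible intervals simultaneously.
  \begin{enumerate}
  \item Let $f^i \in F_i \succeq E_i$ be a bounded family, $E = \prod_\cU E_i$ and $f = [f^i] \in \prod_\cU F_i$.
    Then $\bE_{[s,t]}[f|E] = \bigl[ \bE_{[s,t]}[f^i|E_i] \bigr]$.
  \item Any two extensions $E',F \succeq E$ can be amalgamated over $E$ so that $\bE_{[s,t]}[f|E'] = \bE_{[s,t]}[f|E]$ for all $f \in F$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We may assume that $0 < s < t < 1$: when $p > 1$, shortening the interval by $\varepsilon$ at each end changes every term by at most $2\varepsilon^{1-1/p}$ times the norm of its argument, by \eqref{eq:Bounds}.

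  For (i), the element $g_r = [f^i_r] \in E$ exists by \eqref{eq:Bounds}.
  It is an $r$-quantile of $f$, since for every $h = [h^i] \in E$,
  \begin{gather*}
    \ell_r(f,g_r) = \lim_\cU \ell_r(f^i,f^i_r) \leq \lim_\cU \ell_r(f^i,h^i) = \ell_r(f,h).
  \end{gather*}
  By Lemma~\ref{lem:Riemann}, applied over $E$ and over each $E_i$, both sides of the desired identity lie within $\delta\|g_t - g_s\|$ of $\delta \sum_j g_{s+j\delta}$.
  Now let $\delta \to 0$.

  For (ii), as with any elementary extension, we may embed $E'$ elementarily over $E$ in an ultrapower $E^\cU$, and we take $F^\cU$ for the amalgam.
  As we have just seen, for $f \in F$ the element $f_r \in E$ minimises $\ell_r(f,\cdot)$ on $E^\cU$, and therefore on $E'$.
  By Lemma~\ref{lem:Riemann}, both sides are the limit of $\delta \sum_j f_{s+j\delta}$.
\end{proof}

\section{Uniform canonical bases in $ALpL$}
\label{sec:Lp}

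It remains to recover the type.
The description of types by conditional distributions is due to Pomper; see \cite[Proposition~3.7]{BBH}, where the reduction to linear combinations also appears.
We prove the direction we need, in a form which accounts for the part of $\bar f$ outside $\Omega$ as well.

\begin{lem}
  \label{lem:Injective}
  Let $D \subseteq (0,1)$ be dense, and let $s < t$ range over $D$.
  Then $\tp(f/E)$ is determined by $\|f^+\|$, $\|f^-\|$ and the $\bE_{[s,t]}[f|E]$.
  For an $n$-tuple, $\tp(\bar f/E)$ is determined by $\tp(\bar f)$ and the $\bE_{[s,t]}[\bar k \cdot \bar f|E]$, where $\bar k \cdot \bar f$ is the linear combination with coefficients $\bar k \in \bZ^n$.
\end{lem}
\begin{proof}
  Any two types over $E$ are realised in a common extension, so we may work in a fixed presentation.
  We may also assume that $D$ is countable.

  In both cases the data determine $\nu_\omega$ for almost all $\omega$.
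  For a single $f$, they give $\int_s^t f_r(\omega) \, dr$ for $s < t$ in $D$, hence for all $s < t$ by continuity, hence $f_t(\omega)$ as a left derivative, and hence its law $\nu_\omega$.
  For a tuple, they give in this manner the image of $\nu_\omega$ under each map $\bar x \mapsto \bar k \cdot \bar x$.
  They therefore give the Fourier transform of $\nu_\omega$ on $\bQ^n$, which determines $\nu_\omega$ (the Cram\'er--Wold argument).

  Now let $\tau$ be a term and $\bar g \in E$.
  Since $\bar g$ vanishes off $\Omega$,
  \begin{gather*}
    \|\tau(\bar f,\bar g)\|^p = \|\tau(\bar f,\bar 0)\|^p + \int_\Omega \bigl( |\tau(\bar f,\bar g)|^p - |\tau(\bar f,\bar 0)|^p \bigr) \, d\mu.
  \end{gather*}
  The integral is determined by the $\nu_\omega$, by \eqref{eq:Disintegration}.
  The first summand is determined by $\tp(\bar f)$, and for a single $f$ it equals $|\tau(1,\bar 0)|^p \|f^+\|^p + |\tau(-1,\bar 0)|^p \|f^-\|^p$, by positive homogeneity.
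  We conclude by Fact~\ref{fct:Lp}(i).
\end{proof}

Below, $\tp(\bar f)$ is regarded as a tuple of real numbers, through an arbitrary topological embedding $\tS_n(ALpL) \hookrightarrow [0,1]^{\aleph_0}$.

\begin{thm}[Ben Yaacov \cite{BY}]
  \label{thm:Main}
  Let $1 \leq p < \infty$, and let $D \subseteq (0,1)$ be dense.
  Then
  \begin{align*}
    \tp(f/E) & \mapsto \bigl( \|f^+\|,\ \|f^-\|,\ \bE_{[s,t]}[f|E] \bigr)_{s < t \text{ in } D},
    \\
    \tp(\bar f/E) & \mapsto \bigl( \tp(\bar f),\ \bE_{[s,t]}[\bar k \cdot \bar f|E] \bigr)_{s < t \text{ in } D,\ \bar k \in \bZ^n}
  \end{align*}
  are uniform canonical base maps in $ALpL$, for $1$-types and for $n$-types respectively.
  If $p > 1$, the same holds with $(\bE_t)_{t \in D}$ in place of $(\bE_{[s,t]})_{s<t}$.
  In each case, the partial conditional expectations alone form a weakly uniform canonical base in the home sort.
\end{thm}
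\begin{proof}
  By \eqref{eq:Bounds}, each partial conditional expectation ranges in a ball of fixed radius, and we have seen that the maps are respected by isomorphisms.
  We verify the conditions of Lemma~\ref{lem:Criterion}.
  Condition (i) is Lemma~\ref{lem:Injective}, which also covers the variant for $p > 1$, since $\bE_{[s,t]} = \bE_t - \bE_s$.
  Conditions (ii) and (iii) hold for the real coordinates because these are values of formulae without parameters, and for the others by Lemma~\ref{lem:Ultraproduct}.
  The last assertion follows by deleting the real coordinates, as in Section~\ref{sec:UniformCB}.
\end{proof}

\begin{rmk}
  \label{rmk:Legendre}
  In \cite{BY} the integral formula for $\bE_t$ is a consequence rather than the definition.
  For $0 < t < 1$ and $e = \bE\bigl[ |f| \big| E \bigr]$, the element $\bE_t[f|E]$ is introduced there as
  \begin{gather*}
    \sup_{x \in \bR} \, \Bigl( txe - \bE\bigl[ (xe-f)^+ \big| E \bigr] \Bigr),
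  \end{gather*}
  and $\bE_{[s,t]}$ as $\bE_t - \bE_s$.
  The two definitions agree by a classical computation (compare \cite{OR}).
  At a point $\omega$, writing $a = xe(\omega)$, the expression under the supremum is
  \begin{gather*}
    ta - \int_0^1 \bigl( a - f_r(\omega) \bigr)^+ \, dr \leq ta - \int_0^t \bigl( a - f_r(\omega) \bigr) \, dr = \int_0^t f_r(\omega) \, dr.
  \end{gather*}
  Equality holds for $a = f_t(\omega)$, which is a multiple of $e(\omega) = \int_0^1 |f_r(\omega)| \, dr$ even when the latter is zero.
  By continuity in $x$, the bound is already the point-wise supremum over rational $x$, so it is the supremum in the lattice.
\end{rmk}

\begin{rmk}
  Admissibility cannot be dropped from Lemma~\ref{lem:Ultraproduct}, as an example from \cite{BY} shows.
  Take $p = 1$, $\mu(\Omega) = 1$, and $f^i = -i \mathbf{1}_{\Omega \times [0,1/i]}$ in $L_1(\Omega \times [0,1]) \succeq E = L_1(\Omega)$.
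  For $t > 1/i$ we have $\bE_t[f^i|E] = -\mathbf{1}_\Omega$ and $f^i_t = 0$.
  In a non-principal ultraproduct, $0$ is then a $t$-quantile of $[f^i]$ for every $t$, so all the partial conditional expectations of $[f^i]$ vanish.
\end{rmk}

\end{document}
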